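\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\frw}{\mathfrak{w}}
\newcommand{\gs}{\frg_{\rm s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
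\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Stabilizers of solvable isometry groups]{Stabilizers of solvable isometry groups on pseudo-Riemannian manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Baues and Globke, a transitive connected solvable group of isometries of a compact pseudo-Riemannian manifold has discrete stabilizers and inherits a bi-invariant metric. We remove the assumption of transitivity and allow any manifold of finite volume. If the generic orbits have codimension $2m$ or $2m+1$, then the generic stabilizers have dimension at most $m(2m+1)$. A second bound depends only on the number of independent invariant functions. Both bounds are attained for every value of the parameter. If there is a dense orbit, the action is almost free on an open dense set, and all orbits are totally geodesic and induce the same bi-invariant tensor. Such an action is almost free everywhere in Lorentzian signature. We construct a flat example of index two in which it is not.
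\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A basic question on a group of isometries of a pseudo-Riemannian manifold of finite volume is whether it acts \emph{almost freely}, that is, with discrete stabilizers. The question is part of the program of D'Ambra and Gromov \cite{DAG}, and it enters the work of Zimmer \cite{zimmer4}, Adams and Stuck \cite{AS} and Zeghib \cite{zeghib0} on Lorentzian manifolds. In arbitrary signature, Szaro \cite{szaro} proved that a semisimple group without compact factors acts almost freely as soon as it has a dense orbit. See also Zeghib \cite{zeghib1} and Quiroga-Barranco \cite{quiroga}.

For solvable groups, Baues and Globke \cite[Theorems A and B]{BG} proved that a transitive action on a compact manifold is almost free, and that the metric pulls back to a bi-invariant metric on the group. Baues, Globke and Zeghib \cite{BGZ} extended the invariance statement to the orbits of arbitrary actions of finite volume. For transitive actions this determines much of the stabilizer, because its Lie algebra is the kernel of the pulled-back metric. Without transitivity the orbits may be degenerate, even totally isotropic, and the kernel no longer detects the stabilizer. In this article we determine exactly how large the generic stabilizers of such actions can be.

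\subsection{The main results}

Throughout, $M$ is a smooth connected pseudo-Riemannian manifold of finite volume, not necessarily complete, and $G$ is a connected Lie group acting almost effectively and isometrically on $M$. We say that $G$ has \emph{no compact factors} if the quotient of its Lie algebra by the solvable radical has no simple ideal of compact type. All solvable groups are of this kind.

An \emph{invariant function} is a smooth $G$-invariant function on a $G$-invariant open subset of $M$. We measure the failure of transitivity at $x\in M$ by two numbers:
\begin{align*}
k(x)&=\text{the codimension of the orbit } G\cdot x,\\
c(x)&=\text{the largest number of invariant functions}\\
&\qquad\text{with linearly independent differentials at } x.
\end{align*}
Clearly $c(x)\leq k(x)$. If there is a dense orbit, then $c\equiv0$, however large $k$ may be. For integers $m\geq0$ put
\[
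\sigma(2m)=\sigma(2m+1)=\tau(2m)=m(2m+1),\qquad \tau(2m+1)=m(2m+1)+1.
\]

\begin{mthm}\label{mthm_bound}
If $G$ has no compact factors, then the stabilizers satisfy
\[
\dim G_x\leq\sigma(k(x))\quad\text{and}\quad\dim G_x\leq\tau(c(x))
\]
for all $x$ in an open dense $G$-invariant subset of $M$.
\end{mthm}

The case $k=0$ contains \cite[Theorem A]{BG}. Since $\sigma(1)=\tau(0)=0$, generic stabilizers remain discrete if the generic orbits are hypersurfaces, or if all invariant functions are locally constant. No value of either bound can be lowered:

\begin{mthm}\label{mthm_sharp}
For every $d\geq0$ there exist $M$ and a solvable group $G$ with $k(x)=d$ and $\dim G_x=\sigma(d)$ for all $x\in M$. There also exist $M$ and a solvable group $G$ with $c(x)=d$ and $\dim G_x=\tau(d)$ for all $x\in M$. For $k=2,3,7$ and for $c=2$, the manifold can be taken compact.
\end{mthm}

In the presence of a dense orbit we obtain information at every point. The following statement contains both main theorems of \cite{BG}, and for semisimple $G$ it reduces to the known results quoted above.

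\begin{mthm}\label{mthm_dense}
Suppose that $G$ has no compact factors and has a dense orbit.
\begin{enumerate}
\item $G$ acts almost freely on an open set containing all dense orbits.
\item The pull-back of the metric by the orbit map at $x$ is a bi-invariant symmetric tensor on $G$ which does not depend on $x\in M$. All orbits are totally geodesic.
\item For every $x\in M$, the identity component of $G_x$ is a nilpotent normal subgroup of $G$.
\end{enumerate}
\end{mthm}

\begin{mcor}\label{mcor_free}
In the situation of Theorem \ref{mthm_dense}, the action is almost free on all of $M$ if every orbit is dense, or if some dense orbit is non-degenerate, or if the metric has index at most one.
\end{mcor}

In view of Szaro's theorem, one would expect a dense orbit alone to force almost freeness everywhere. This is false already for abelian groups, in the smallest index left open by Corollary \ref{mcor_free}:

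\begin{mthm}\label{mthm_counter}
There exists a connected flat pseudo-Riemannian manifold of signature $(5,2)$ and finite volume with an almost effective isometric action of $\RR^2$ such that one factor $\RR$ has a dense orbit and the other has a fixed point.
\end{mthm}

Thus Theorems \ref{mthm_bound} and \ref{mthm_dense}(1) are optimal for manifolds of finite volume. Two questions on the smaller class of compact manifolds are not settled here. We do not know whether a dense orbit forces almost freeness everywhere in that class, nor whether the bounds are attained there for all values of $k$ and $c$.

\subsection{Further results and applications}

Johnson \cite{johnson} showed that, in the absence of an invariant metric, a compact solvmanifold other than the circle has transitive solvable groups of unbounded dimension. For isometric actions, Theorem \ref{mthm_bound} gives:

\begin{cor}\label{cor_dim}
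If $G$ has no compact factors and $c\leq 2m+1$ on $M$, then
\[
\dim G\leq\dim M+m(2m-1).
\]
For every $m\geq 0$, equality is attained by a solvable group.
\end{cor}

Round spheres show that compact factors must be excluded in Theorems \ref{mthm_bound} and \ref{mthm_dense}. For general $G$, let $\gs$ be the ideal of its Lie algebra $\frg$ spanned by the radical and the non-compact simple factors of a Levi subalgebra, and let $\frg_x$ be the Lie algebra of $G_x$.

\begin{thm}\label{thm_general}
If the orbit of $x$ is dense, then $\frg_x\cap[\gs,\gs]=0$, and $\frg_x\cap\gs$ is central in $\gs$.
\end{thm}

For transitive actions the last assertion is contained in \cite[Corollary C]{BGZ}.

Our starting point is the method of Gauss maps and recurrence used in \cite{zimmer4,AS,zeghib0}, together with the invariance theorem of \cite{BG,BGZ}. Theorem \ref{mthm_dense} follows quickly from the latter. If the radical of $G$ is split over $\RR$, the method also shows that generic connected stabilizers are normal, see An \cite{an}, and this gives Theorem \ref{mthm_dense}(1) for such groups. For general solvable groups they need not be normal. The main step towards Theorem \ref{mthm_bound} is to show that the failure of normality is detected by a single element of $\frg$ and is absorbed by gradients of invariant functions (Section \ref{sec_bound}). The extremal examples are given in Section \ref{sec_sharp}, and Theorem \ref{mthm_counter} is proved in Section \ref{sec_counter}.

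\subsection*{Notations and conventions}
We regard $\frg$ as a Lie algebra of Killing fields. Then $\frg_x$ consists of the fields vanishing at $x$. For a subspace $\frw\subset\frg$ we put $\frw(x)=\{Y(x)\mid Y\in\frw\}$. The metric is written $\langle\cdot,\cdot\rangle$, and its \emph{index} is the dimension of a maximal totally isotropic subspace. Its pull-back by the orbit map at $x$ is the left-invariant tensor defined by the form
\[
b_x(X,Y)=\langle X,Y\rangle(x),\qquad X,Y\in\frg.
\]
The form $b_x$ is \emph{invariant} if all $\ad(X)$ are skew for it.

\section{Review of Jordan decompositions and Killing fields}

\subsection{The real Jordan decomposition}
An endomorphism $L$ of a finite-dimensional real vector space $V$ is uniquely a sum $L=L_{\rm e}+L_{\rm h}+L_{\rm n}$ of commuting endomorphisms, where $L_{\rm e}$ is semisimple with imaginary eigenvalues, $L_{\rm h}$ is diagonalizable over $\RR$, and $L_{\rm n}$ is nilpotent. The three parts are real polynomials in $L$ without constant term. They are compatible with tensor constructions, and the parts of a derivation are derivations.

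\begin{lem}\label{lem_recurrent}
Let $t_i\to\infty$.
\begin{enumerate}
\item If $W\subset V$ is a subspace and $\exp(t_iL)W\to W$, then $L_{\rm h}$ and $L_{\rm n}$ preserve $W$.
\item If $v\in V$ and $\exp(t_iL)v\to v$, then $L_{\rm h}v=L_{\rm n}v=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), pass to an exterior power and assume $W=\RR w$. Among the non-zero components of $w$ in the eigenspaces of $L_{\rm h}$, let $w'$ have the largest eigenvalue. Let $w''$ be the last non-zero vector in the sequence $w',L_{\rm n}w',L_{\rm n}^2w',\dots$. Then $\exp(t(L_{\rm h}+L_{\rm n}))W\to\RR w''$ as $t\to\infty$, and $L_{\rm h}$ and $L_{\rm n}$ preserve this line. A subsequence of $\exp(t_iL_{\rm e})$ converges to an invertible map $u$ commuting with $L_{\rm h}$ and $L_{\rm n}$. Hence $W=\RR uw''$, which proves (1). For (2), apply (1) to the line spanned by $(v,1)$ in $V\oplus\RR$.
\end{proof}

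\subsection{Killing fields}
For a Killing field $X$, let $A_X=\nabla X$ be the associated field of skew endomorphisms. Any two Killing fields satisfy
\begin{equation}\label{eq_first}
[X,Y]=A_YX-A_XY,\qquad \grad\langle X,Y\rangle=-A_YX-A_XY.
\end{equation}
Up to sign, $\nabla_uA_Y$ is the curvature operator $R(u,Y)$. So at a zero of $Y$, differentiation of \eqref{eq_first} gives
\begin{equation}\label{eq_second}
A_{[X,Y]}=A_YA_X-A_XA_Y,\qquad \nabla\grad\langle X,Y\rangle=-A_YA_X-A_XA_Y.
\end{equation}
As $M$ is connected, the map $Y\mapsto A_Y(x)$ is injective on $\frg_x$.

A skew endomorphism $A$ of $T_xM$ satisfies $\ker A=(\im A)^\perp$. Those with image in a given subspace $N$, degenerate or not, form a space isomorphic to $\Lambda^2N$.

\section{Recurrence and invariance}\label{sec_recurrence}

In this section $G$ has no compact factors. Let $\cD$ be the linear span of the derivations $\ad(X)_{\rm h}$ and $\ad(X)_{\rm n}$, $X\in\frg$. The ideal $[\frg,\frg]$ lies in the sum of the nilradical and a Levi subalgebra, and both are spanned by $\ad$-nilpotent elements. Therefore
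\begin{equation}\label{eq_D}
\ad([\frg,\frg])\subset\cD\quad\text{and}\quad\cD\frg\subset[\frg,\frg].
\end{equation}
Let $\Omega_0$ be the set of points near which $\dim\frg_x$ is constant. It is open, dense and $G$-invariant, and $\frg_x$ depends smoothly on $x\in\Omega_0$.

Part (2) of the next proposition is known from \cite[Theorem 1.2]{BG} and \cite[Theorem A and Section 2]{BGZ}. The appendix of \cite{BGZ} has a concise proof for solvable algebras. We include an argument for completeness.

\begin{prop}\label{prop_invariant}\leavevmode
\begin{enumerate}
\item For $x\in\Omega_0$, the subalgebra $\frg_x$ is preserved by $\cD$.
\item For all $x\in M$, the form $b_x$ is invariant. Equivalently, all functions $\langle X,Y\rangle$ with $X,Y\in\frg$ are $G$-invariant.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\varphi_t$ be the flow of $X\in\frg$. Then $\frg_{\varphi_tx}$ and $b_{\varphi_tx}$ are the images of $\frg_x$ and $b_x$ under $\exp(-t\,\ad(X))$. By Poincar\'e's theorem, the recurrent points of $\varphi_t$ are dense. Lemma \ref{lem_recurrent} and continuity give (1), and show that the elements of $\cD$ are skew for every $b_x$.

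Let $Z\in\frg$ be regular and let $\frc$ be the generalized kernel of $\ad(Z)$. This is a Cartan subalgebra, and $\frg=\frc+[\frg,\frg]$. For $X\in\frc$ we have $[X,Z]=\ad(X)_{\rm n}Z$, since $\frc$ is nilpotent. Together with \eqref{eq_D} this yields $b_x([X,Z],Z)=0$ for all $X\in\frg$. Regular elements are dense, so (2) follows by polarization.
\end{proof}

\begin{lem}\label{lem_generic}
There exists $X\in\frg$ such that every subspace of $\frg$ preserved by $\cD$ and $\ad(X)$ is an ideal.
\end{lem}
\begin{proof}
Let $\frc$ be a Cartan subalgebra, and decompose $\frg\otimes\CC$ into generalized weight spaces for $\frc$. For $X'\in\frc$, the operator $\ad(X')_{\rm e}$ acts on the space of weight $\alpha$ as the scalar $i\operatorname{Im}\alpha(X')$. Choose $X\in\frc$ so that distinct functionals $\operatorname{Im}\alpha$ take distinct values at $X$. Then each $\ad(X')_{\rm e}$ is a polynomial in $\ad(X)_{\rm e}$. A subspace as in the statement is thus preserved by $\ad(\frc)$. By \eqref{eq_D} it is also preserved by $\ad([\frg,\frg])$.
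\end{proof}

\section{Actions with a dense orbit}

By \eqref{eq_first}, we have the classical implication
\begin{equation}\label{eq_constant}
\langle X,Y\rangle\text{ is constant}\quad\Longrightarrow\quad[X,Y]=2\nabla_XY=-2A_XY.
\end{equation}
In that case every zero of $Y$ is a zero of $[X,Y]$.

\begin{proof}[Proof of Theorem \ref{mthm_dense}]
The functions $\langle X,Y\rangle$ are $G$-invariant by Proposition \ref{prop_invariant}, hence constant. So $b_x$ is invariant and independent of $x$. By \eqref{eq_constant}, $\nabla_XY$ is tangent to the orbits. This proves (2).

By \eqref{eq_constant} again, $\frg_x$ is an ideal for every $x$. Its elements therefore vanish on all of $G\cdot x$. If this orbit is dense, then $\frg_x=0$. As the condition $\frg_x=0$ is open, (1) follows.

Finally, let $Y\in\frg_x$. Applying \eqref{eq_second} to the constant function $\langle Y,Y\rangle$ gives $A_Y(x)^2=0$. So $Y\mapsto-A_Y(x)$ is a faithful representation of $\frg_x$ by nilpotent operators, and Engel's theorem gives (3).
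\end{proof}

\begin{proof}[Proof of Corollary \ref{mcor_free}]
The first case is clear. If a dense orbit is non-degenerate, then $b_x$ is non-degenerate at its points and hence at all points. As $\frg_x$ lies in the kernel of $b_x$, it is zero. Lastly, if $0\neq Y\in\frg_x$, then $A_Y(x)$ is non-zero and skew with square zero. Its image is totally isotropic of positive even dimension, so the index is at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
By \cite[Theorem A and Section 2]{BGZ}, for every $y\in M$ the operators $\ad(\gs)$ are skew for $b_y$, and the operators $\ad(\frg)$ are skew for its restriction to $\gs$. So $\langle X,Y\rangle$ is constant for $X,Y\in\gs$. Then so is $\langle Z,[X,Y]\rangle=-\langle[X,Z],Y\rangle$ for any $Z\in\frg$. By \eqref{eq_constant}, $\frg_x\cap[\gs,\gs]$ is an ideal of $\frg$. It vanishes on the dense orbit and is therefore zero. Also by \eqref{eq_constant}, $[\gs,\frg_x\cap\gs]\subset\frg_x\cap[\gs,\gs]=0$.
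\end{proof}

\section{The dimension of a generic stabilizer}\label{sec_bound}

Assume that $G$ has no compact factors, and fix $X\in\frg$ as in Lemma \ref{lem_generic}. Let $P_x\subset T_xM$ be the space of gradients at $x$ of invariant functions. Then
\[
P_x\subset\frg(x)^\perp,\qquad\dim P_x=c(x),\qquad\dim\frg(x)^\perp=k(x).
\]
Operators $A_Y$ are evaluated at the point $x$ under consideration.

\subsection{The largest ideal in the stabilizer}

\begin{lem}\label{lem_family}
Let $y\mapsto\frw_y\subset\frg_y$ be a smooth map from a neighborhood of $x$ to a Grassmannian of $\frg$. For $Y\in\frw_x$,
\[
\im A_Y\subset\frg(x)\quad\text{and}\quad\ker(d\frw)_x\subset\ker A_Y.
\]
\end{lem}
\begin{proof}
Choose a basis $Y_i$ of $\frg$ and smooth functions $f_i$ near $x$ such that $\sum f_i(y)Y_i$ lies in $\frw_y$ and equals $Y$ for $y=x$. The vector field $\sum f_iY_i$ vanishes identically. Differentiating it along $u\in T_xM$ gives $A_Yu=-\sum df_i(u)Y_i(x)$. If $(d\frw)_xu=0$, then $\sum df_i(u)Y_i\in\frw_x$, and so $A_Yu=0$.
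\end{proof}

For $Y\in\frg_x$, equation \eqref{eq_first} and Proposition \ref{prop_invariant} give
\begin{equation}\label{eq_bracket}
[X,Y](x)=A_YX(x)=-\grad\langle X,Y\rangle(x)\in P_x.
\end{equation}
Put
\[
\frj_x=\{Y\in\frg_x\mid[X,Y]\in\frg_x\}.
\]

\begin{prop}\label{prop_ideal}
For $x\in\Omega_0$, the space $\frj_x$ is the largest ideal of $\frg$ contained in $\frg_x$.
\end{prop}
\begin{proof}
Every ideal contained in $\frg_x$ lies in $\frj_x$. By Lemma \ref{lem_generic}, it remains to show that $\cD$ and $\ad(X)$ preserve $\frj_x$.

Let $Y\in\frj_x$ and $\delta\in\cD$. By Proposition \ref{prop_invariant}(1) and \eqref{eq_D}, both $\delta Y$ and $[X,\delta Y]=\delta[X,Y]-[\delta X,Y]$ lie in $\frg_x$. So $\delta Y\in\frj_x$.

Next, \eqref{eq_bracket} and \eqref{eq_second} show that at $x$
\[
[X,[X,Y]]=A_{[X,Y]}X=A_YA_XX-A_XA_YX.
\]
The last term vanishes since $A_YX=[X,Y]=0$ at $x$. The vector $A_XX=-\frac12\grad\langle X,X\rangle$ lies in $P_x\subset\frg(x)^\perp$. Lemma \ref{lem_family} for the family $\frg_y$ gives $\frg(x)^\perp\subset\ker A_Y$. So the other term vanishes too, and $[X,Y]\in\frj_x$.
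\end{proof}

In particular, $\frj_x$ is constant along the orbits in $\Omega_0$. The functions $\dim\frj_x$ and $\dim P_x$ are semicontinuous, bounded and $G$-invariant on $\Omega_0$. Hence both are locally constant on an open dense $G$-invariant subset $\Omega\subset\Omega_0$. On $\Omega$, the spaces $\frj_x$ and $P_x$ depend smoothly on $x$.

\subsection{The operator $A_X$}
Fix $x\in\Omega$ and write $A=A_X$, $P=P_x$, $\frj=\frj_x$. Decompose
\[
T_xM=V_{\rm r}\oplus V_{\rm c}
\]
into the $A$-invariant subspaces on which $A$ has only real and only non-real eigenvalues, respectively. They are orthogonal, since $A$ is skew. Every $A$-invariant subspace of $V_{\rm c}$ has even dimension.

\begin{lem}\label{lem_j}
If $Y\in\frj$, then $A_Y$ preserves $V_{\rm r}$ and $V_{\rm c}$, and both $A_Y$ and $AA_Y$ have image in $P$.
\end{lem}
\begin{proof}
The map $y\mapsto\frj_y$ is smooth and $G$-invariant on an invariant neighborhood of $x$. Its compositions with smooth functions on the Grassmannian are invariant functions. So its differential vanishes on $P^\perp$, and Lemma \ref{lem_family} yields $\im A_Y\subset P$.

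Near $x$ we may write $\grad\langle X,Y\rangle=\sum f_i\grad r_i$, where the $r_i$ are invariant functions whose gradients form a basis of each $P_y$. By \eqref{eq_bracket}, all $f_i$ vanish at $x$. So $\nabla\grad\langle X,Y\rangle$ has image in $P$ at $x$. The same holds for $A_{[X,Y]}$, because $[X,Y]\in\frj$. By \eqref{eq_second}, the sum of these two operators is $-2AA_Y$.

For the first assertion, use the Fitting decomposition of $\frj$ under $\ad(X)$. If a power of $\ad(X)$ kills $Y$, then a power of $\ad(A)$ kills $A_Y$ by \eqref{eq_second}. Hence $A_Y$ preserves the generalized eigenspaces of $A$. If $Y\in[X,\frg]$, then $\langle X,Y\rangle\equiv0$ by invariance, and $A_Y$ anticommutes with $A$ by \eqref{eq_second}. Hence it maps the generalized eigenspace for $\lambda$ into that for $-\lambda$. In both cases it preserves $V_{\rm r}$ and $V_{\rm c}$.
\end{proof}

\begin{lem}\label{lem_quotient}
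There is an $A$-invariant subspace $W\subset V_{\rm c}\cap\frg(x)^\perp$ such that $Y\mapsto[X,Y](x)$ embeds $\frg_x/\frj$ in $P\cap W$.
\end{lem}
\begin{proof}
Let $\fri$ be the kernel of $b_x$. It is an ideal containing $\frg_x$, and $\fri(x)\subset\frg(x)^\perp$. Put $\frw=\ad(X)_{\rm e}\,\fri\subset\fri$ and $W=\frw(x)$. The operator $\ad(X)$ preserves $\frw$ and has no real eigenvalue on it. In particular $\frw\subset[X,\frg]$, so $\langle X,Y\rangle\equiv0$ for $Y\in\frw$. By \eqref{eq_constant}, evaluation at $x$ intertwines $\ad(X)|_{\frw}$ with $-2A$. Thus $W$ is $A$-invariant and lies in $V_{\rm c}$.

Let $Y\in\frg_x$. The fields $\ad(X)_{\rm h}Y$ and $\ad(X)_{\rm n}Y$ vanish at $x$ by Proposition \ref{prop_invariant}(1). Hence $[X,Y](x)=(\ad(X)_{\rm e}Y)(x)\in W$. This vector lies in $P$ by \eqref{eq_bracket}, and it vanishes exactly when $Y\in\frj$.
\end{proof}

\subsection{Proof of Theorem \ref{mthm_bound}}
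For $d\geq0$, let $d'$ be the largest even integer not exceeding $d$. Then
\begin{equation}\label{eq_sigma}
\sigma(d)=\binom{d'}{2}+d',\qquad\tau(d)=\binom{d'}{2}+d.
\end{equation}
So $\sigma$ and $\tau$ are non-decreasing and superadditive, and $\binom d2\leq\sigma(d)\leq\tau(d)$.

Let $x\in\Omega$, and let $N$ be either $\frg(x)^\perp$ or $P$. Put $a=\dim(N\cap V_{\rm r})$ and $d=\dim(N\cap V_{\rm c})$, so that $a+d\leq\dim N$. The space
\[
N'=\{v\in N\cap V_{\rm c}\mid Av\in N\}
\]
has dimension at most $d'$, because $N\cap V_{\rm c}$ cannot be $A$-invariant when $d$ is odd. By Lemma \ref{lem_j}, each $A_Y$ with $Y\in\frj$ is the sum of a skew operator with image in $N\cap V_{\rm r}$ and a skew operator with image in $N'$. Therefore
\[
\dim\frj\leq\binom a2+\binom{d'}2.
\]
If $N=\frg(x)^\perp$, then Lemma \ref{lem_quotient} gives $\dim\frg_x/\frj\leq\dim W\leq d'$, as $\dim W$ is even. Thus
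\[
\dim\frg_x\leq\sigma(a)+\sigma(d)\leq\sigma(k(x)).
\]
If $N=P$, the same lemma gives $\dim\frg_x/\frj\leq d$, and so
\[
\dim\frg_x\leq\tau(a)+\tau(d)\leq\tau(c(x)).
\]
This proves Theorem \ref{mthm_bound}. \qed

\begin{proof}[Proof of Corollary \ref{cor_dim}]
For $x\in\Omega$ we have
\[
\dim G-\dim M=\dim G_x-k(x)\leq\tau(c(x))-c(x)\leq\binom{2m}{2}
\]
by \eqref{eq_sigma}. Equality holds in Example \ref{ex_even} below.
\end{proof}

\section{Actions with stabilizers of maximal dimension}\label{sec_sharp}

Let $B$ be a manifold with a torsion-free connection. Its \emph{Riemann extension} \cite{PW} is the metric on $T^*B$ given in cotangent coordinates by
\[
2\,(dp_i-\Gamma_{ij}^lp_l\,dx^j)\,dx^i.
\]
Its volume is the Liouville volume, and affine transformations of $B$ lift to isometries. Fiberwise translation by a one-form $\beta$ adds $2(\nabla_j\beta_i)\,dx^idx^j$ to the metric. It is therefore an isometry if $\beta$ is a \emph{Killing form}, that is, if $\beta(\dot\gamma)$ is constant along every geodesic $\gamma$.

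\begin{example}\label{ex_even}
Let $\fra$ be the space of Killing forms of the round sphere $S^{2m+1}\subset\CC^{m+1}$. It has dimension $(m+1)(2m+1)$. The forms dual to the fields in $\mathfrak u(m+1)$ are invariant under the Hopf action of $\mathrm U(1)$, and they span every cotangent space. Choose $2m+1$ of them, say $\beta_i$, which are pointwise independent on a connected invariant open neighborhood $B$ of a Hopf circle. Let $\Lambda\subset\fra$ be the group they generate, and put
\[
M_m=T^*B/\Lambda,\qquad G_m=\mathrm U(1)\ltimes(\fra/\Lambda).
\]
The volume of $M_m$ is $\int_B|\beta_1\wedge\dots\wedge\beta_{2m+1}|$, which is finite. The solvable group $G_m$ acts effectively and isometrically, and its orbits are the fibers of the submersion $M_m\to\CC\mathrm P^m$. Hence at every point
\[
k=c=2m,\qquad\dim(G_m)_x=\dim\fra-(2m+1)=m(2m+1).
\]
For $m=1$ we may take the $\beta_i$ dual to a basis of $\mathfrak{su}(2)$ and $B=S^3$. Then $M_1=S^3\times\TT^3$ is compact. This manifold appears in \cite{BGZ} as a homogeneous space of a non-solvable group.
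\end{example}

\begin{example}\label{ex_one}
On $B=\RR/2\pi\ZZ\times(0,1)\times\RR$, with coordinates $(\theta,r,s)$, consider the connection with geodesic equations
\[
\ddot\theta=0,\qquad\ddot r=-\dot\theta\dot s,\qquad\ddot s=\dot\theta\dot r.
\]
Translations in $\theta$ and in $s$ are affine. Differentiation along geodesics shows that
\[
\beta_1=d\theta,\quad\beta_2=ds-r\,d\theta,\quad\beta_3=dr+s\,d\theta,\quad\eta=e^{i\theta}(ds+i\,dr)
\]
are Killing forms. We obtain two commuting groups of isometries of $T^*B$. The first, $G$, is generated by the translations in $\theta$ and the span of $\beta_1,\beta_2,\operatorname{Re}\eta,\operatorname{Im}\eta$. The second, $Z$, is generated by the translations in $s$ and the span of $\beta_1,\beta_2,\beta_3$.

The group $Z$ acts simply transitively on each level set of $(\theta,r)$ in $T^*B$. It is the product of $\RR\beta_2$ with a three-dimensional Heisenberg group whose center is $\RR\beta_1$. Let $\Gamma\subset Z$ be generated by $\beta_2$, by $s\mapsto s+1$, and by the product of $\beta_3$ with $s\mapsto s+\sqrt2$. The last two elements project to a basis of the abelianized Heisenberg group, so $\Gamma$ is a cocompact lattice in $Z$. Put $M=\Gamma\backslash T^*B$. This manifold has finite volume, since it is relatively compact in the one obtained by letting $r$ range over $\RR$.

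The group $G$ is solvable of dimension five. Its orbits in $T^*B$ are the level sets of $(r,s)$, which have dimension four. As $\Gamma$ translates $s$ by a dense subgroup of $\RR$, every orbit in $M$ is dense in a level set of $r$. Thus $c(x)=1$ and $\dim G_x=1$ for all $x\in M$.
\end{example}

\begin{proof}[Proof of Theorem \ref{mthm_sharp}]
For $d=2m$, Example \ref{ex_even} attains both bounds. Let $d=2m+1$. The product of $M_m$ with a circle, on which the group acts trivially, has $k=d$ and stabilizers of dimension $\sigma(d)$. The product of Examples \ref{ex_even} and \ref{ex_one} has $c=d$ and stabilizers of dimension $m(2m+1)+1=\tau(d)$.

The compact examples for $k=2,3$ and $c=2$ are $M_1$ and $M_1\times S^1$. For $k=7$, octonion multiplication gives a global frame of Killing forms on $S^7$. If $\Lambda$ is generated by this frame, then $\fra/\Lambda$ acts on $T^*S^7/\Lambda$ with $k=7$ and stabilizers of dimension $28-7=\sigma(7)$.
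\end{proof}

\section{A dense orbit and a non-discrete stabilizer}\label{sec_counter}

We prove Theorem \ref{mthm_counter} by a version of the cutting and stacking construction of ergodic theory. A related example is Chamanara's flat surface of finite area and infinite type \cite{chamanara}, on which the baker's map is affine. Here the pieces are made to overlap and then pulled apart by isometric shears. This keeps the resulting space Hausdorff.

\subsection{Tubes and stages}
Let $\TT^2=\RR^2/\ZZ^2$, and equip $\EE=\RR^2\times\RR^2\times\TT^2\times\RR$, with coordinates $(q,y,p,t)$, with the flat metric
\[
2\,dq\cdot dp+|dy|^2+dt^2
\]
of signature $(5,2)$. Its volume is Lebesgue measure. Let $J$ be the rotation of $\RR^2$ by a right angle. The group $G=\RR^2$ acts isometrically by
\[
(u,v)\cdot(q,y,p,t)=(q,\,y,\,p+uJq,\,t+v).
\]
We call its two factors the $u$-flow and the $t$-flow. The $u$-flow fixes all points with $q=0$. The translations in $y$, $p$ and $t$, and the maps
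\begin{align*}
(q,y,p,t)&\mapsto(\gamma q,\,y,\,(\gamma^{\top})^{-1}p,\,t),&&\gamma\in\SL_2(\ZZ),\\
(q,y,p,t)&\mapsto(q,\,y+\lambda q,\,p-\lambda y-\tfrac12\lambda^2q,\,t),&&\lambda\in\RR,
\end{align*}
are isometries commuting with $G$. Let $\cZ$ be the group they generate.

All squares in $\RR^2$ have sides parallel to the axes, and $|Q|$ is the area of $Q\subset\RR^2$. We write $[Q,S]=Q\times S\times\TT^2\times\RR$.

\begin{definition}
Let $\cM$ be a Hausdorff, second countable, flat manifold of signature $(5,2)$ with an isometric $G$-action. A \emph{tube} in $\cM$ is an equivariant isometric open embedding $\iota:[Q,S]\to\cM$, where the \emph{base} $Q$ is a bounded open set and $S$ is an open square, such that $\iota[C,S]$ is closed in $\cM$ for every compact $C\subset Q$.

A \emph{stage} consists of such a manifold $\cM$, an open subset $K$ invariant under the $u$-flow, and finitely many disjoint tubes which cover $\cM$ up to a null set. We require that in each tube $K$ is given by $0<t<h$, where the \emph{height} $h>0$ depends on the tube.

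A stage $(\cM',K')$ \emph{succeeds} $(\cM,K)$ if it comes with an equivariant local isometry $\pi:\cM\to\cM'$ which maps $K$ injectively into $K'$.
\end{definition}

Summing over the tubes of a stage, we have $\vol K=\sum|Q||S|h$. We also put $\area K=\sum|Q||S|$.

A \emph{piece} of a stage is a closed set $\iota[C,S]$, where $\iota$ is one of its tubes and $C$ is a closed parallelogram in the base. The \emph{rim} of the piece is $\iota[\partial C,S]$. Let finitely many disjoint pieces $\iota_j[C_j,S_j]$ be given, together with elements $\zeta_j\in\cZ$ acting on $q$ by $\gamma_j$. Let $F$ be the union of the pieces, and let $W$ be the open set obtained from $F$ by removing the rims. Define $\phi:F\to\EE$ to be $\zeta_j\iota_j^{-1}$ on the $j$-th piece, and put
\[
Q'=\bigcup_j\gamma_jC_j\setminus\bigcup_j\gamma_j\partial C_j.
\]

\begin{lem}\label{lem_glue}
Assume the following, for some open square $S'$ and some $h'>0$.
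\begin{enumerate}
\item If $x$ lies on a rim, no other point of $F$ has the same image under $\phi$.
\item $\phi$ maps $K\cap W$ injectively into $\{y\in S',\ 0<t<h'\}$.
\end{enumerate}
Then there is a succeeding stage whose tubes are the old tubes, with the $C_j$ removed from their bases, and one new tube $[Q',S']$ of height $h'$. The map $\pi$ identifies points of $W$ which have the same image under $\phi$.
\end{lem}
\begin{proof}
The set $T=\phi(W)\cup[Q',S']$ is open and $G$-invariant in $\EE$. By (1) and the definition of $Q'$, it contains the image of no point of a rim. Let $\cM'$ be the quotient of $\cM\sqcup T$ obtained by identifying each $x\in W$ with $\phi(x)$. The quotient map is open, since $\phi|_W$ is continuous and open. It is injective on $T$, and on the complement in $\cM$ of all pieces but one. So it is a local homeomorphism, and the metric and the action descend to $\cM'$.

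To see that $\cM'$ is Hausdorff, we show that the equivalence relation is closed. Let $x_i\in W$ converge to $x\in\cM$. Then $x\in F$ and $\phi(x_i)\to\phi(x)$. If this limit lies in $T$, then $x\in W$. If moreover $x_i'\in W$ converge to $x'$ and $\phi(x_i')=\phi(x_i)$, then $\phi(x')=\phi(x)$. By (1), either $x=x'$ or both points lie in $W$. So limits of equivalent pairs are equivalent.

By (2), $\phi(W)$ lies in $\{y\in S'\}$. Hence, for compact $C\subset Q'$, the set $[C,S']$ equals $T\cap\{q\in C\}$ and is closed in $T$. Its preimage in $\cM$ is $\{x\in F\mid q(\phi(x))\in C\}$, which is closed as well. Thus $[Q',S']$ is a tube. The remaining parts of the old tubes are unaffected, and together these tubes cover $\cM'$ up to a null set. Let $K'$ be the union of $\pi(K)$ with the part $0<t<h'$ of the new tube. By (2), this defines a succeeding stage.
\end{proof}

\subsection{Joining and stacking}
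We use that $\SL_2(\ZZ)$ acts ergodically on $\RR^2$ with respect to Lebesgue measure, see Zimmer \cite[Section 2.2]{zimmer}.

\begin{lem}\label{lem_join}
Let $(\cM,K)$ be a stage, let $U_1,U_2\subset\cM$ be non-empty open sets, and let $\varepsilon>0$. There is a succeeding stage with $\vol K'<\vol K+\varepsilon$ in which an orbit of the $t$-flow meets both $\pi(U_1)$ and $\pi(U_2)$.
\end{lem}
\begin{proof}
After shrinking, $U_i$ lies in a tube of height $h_i$ whose square has side $\ell_i$, and the two sets have disjoint projections to the $q$-plane. By ergodicity there are $x_i\in U_i$ and $\gamma\in\SL_2(\ZZ)$ with $\gamma q(x_1)=q(x_2)$. Call this point $q_0$. Let $C$ be a closed square of small side $\delta$ centered at $q_0$, and consider the pieces over $\gamma^{-1}C$ and $C$ in the respective tubes.

Let $\zeta_2$ be the identity. Let $\zeta_1$ be the map defined by $\gamma$, followed by the shear with $\lambda=2(\ell_1+\ell_2)/\delta$, followed by a translation. Choose the translation so that it adds $h_2$ to $t$ and so that $\zeta_1x_1$ and $x_2$ have the same coordinates $y$ and $p$. The $y$-squares of the two images meet over $q_0$. Over a point of $\partial C$, the first has moved by $\ell_1+\ell_2$ in the maximum norm, so they are disjoint. Thus Lemma \ref{lem_glue} applies with $h'=h_1+h_2$ and a square $S'$ independent of $\delta$. The volume grows by at most $\delta^2|S'|h'$.
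\end{proof}

Fix closed squares $R_1,\dots,R_\nu$, all contained in $R_1$, with repetitions allowed. A \emph{pattern} is a family of disjoint parallelograms of the form
\[
\gamma_j^{-1}(q_0+\delta R_j),\quad j=1,\dots,\nu,\qquad\text{where } q_0\in\RR^2,\ \delta>0,\ \gamma_j\in\SL_2(\ZZ).
\]

\begin{lem}\label{lem_pattern}
Every bounded open set $Q\subset\RR^2$ contains finitely many mutually disjoint patterns which cover at least half of its area.
\end{lem}
\begin{proof}
It suffices to cover the fraction $1/(2\nu)$ of the area, since we can repeat the process in the open complement. Divide $Q$ into measurable sets $B_1,\dots,B_\nu$ of equal area. By ergodicity and Hopf's exhaustion argument, there are bijections $B_1\to B_j$, up to null sets, which are given by elements of $\SL_2(\ZZ)$ on the parts of a countable partition. Take a common refinement of these partitions and approximate its parts from inside. This gives finitely many compact sets $E_i$ with $\sum|E_i|>|Q|/(2\nu)$ and elements $\gamma_{ij}$ such that the sets $\gamma_{ij}^{-1}E_i$ are pairwise disjoint and lie in $Q$. By compactness, the same holds for small open neighborhoods of the $E_i$. These neighborhoods contain finitely many disjoint closed squares of total area greater than $|Q|/(2\nu)$. Each such square has the form $q_0+\delta R_1$ and yields a pattern.
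\end{proof}

\begin{prop}\label{prop_stack}
For every stage $(\cM,K)$ and every $\varepsilon>0$ there is a succeeding stage with $\area K'<\varepsilon$ and $\vol K'<\vol K+\varepsilon$.
\end{prop}
\begin{proof}
Let $L$ be a large integer and $n=L^2$. We use patterns formed from
\begin{align*}
&\text{\emph{lower} squares }[0,n]^2,&&\text{one for each } a\in\{0,\dots,L-1\}^2,\\
&\text{\emph{upper} squares }a+[0,L+1]^2,&&a\in\{0,\dots,n-L-1\}^2.
\end{align*}
Consider the pieces over one such pattern in a tube of height $h$ whose square has side $\ell$. On $\EE$ use the coordinates $\xi=(q-q_0)/\delta$ and $\eta=y/\ell$. Choose the $\zeta_j\in\cZ$ so that the images of the pieces are given by
\begin{align*}
&\xi\in[0,n]^2,&&\eta\in a+(0,1)^2&&\text{for the lower pieces},\\
&\xi\in a+[0,L+1]^2,&&\eta\in\xi-a-(0,1)^2&&\text{for the upper pieces}.
\end{align*}
For the upper pieces this uses the shear with $\lambda=\ell/\delta$. Let $\zeta_j$ preserve $t$ for the lower pieces and add $h$ to $t$ for the upper ones.

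The lower images are pairwise disjoint and lie in $\{\eta\in(0,L)^2\}$. The upper images are pairwise disjoint too. On the rim of an upper piece, one coordinate of $\xi-a$ is $0$ or $L+1$, and so $\eta\notin(0,L)^2$. Hence this rim avoids the lower images. A point of an upper image with $\xi\in\partial[0,n]^2$ lies on the rim of that piece. Hence the lower rims avoid the upper images. This verifies condition (1) of Lemma \ref{lem_glue}. Condition (2) holds with $h'=2h$ and $S'=\{\eta\in(-1,L+1)^2\}$, since $K$ occupies disjoint $t$-intervals in the two layers.

The contribution of the new tube to the area, divided by that of the pieces removed, is
\[
\varrho=\frac{n^2(L+2)^2}{n^2L^2+(n-L)^2(L+1)^2}.
\]
The corresponding ratio of volumes is $2\varrho$. We have $\varrho>\frac12$, and $\varrho\to\frac12$ as $L\to\infty$.

Now apply Lemma \ref{lem_pattern} to the base of every tube, and glue the resulting patterns one after another. If $\varrho\leq\frac35$, then the area is multiplied by at most $\frac12(1+\varrho)\leq\frac45$, and the volume by at most $2\varrho$. Choose $r$ with $(\frac45)^r\area K<\varepsilon$. Then choose $L$ so large that $\varrho\leq\frac35$ and $(2\varrho)^r\vol K<\vol K+\varepsilon$, and repeat the procedure $r$ times.
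\end{proof}

\subsection{Proof of Theorem \ref{mthm_counter}}
Let $Q=S=(-1,1)^2$, and start with the stage $\cM_0=[Q,S]$, $K_0=\{0<t<1\}$. We pass from $(\cM_{i-1},K_{i-1})$ to a succeeding stage $(\cM_i,K_i)$ in three steps.
\begin{enumerate}
\item Apply Lemma \ref{lem_join} with $\varepsilon=2^{-i}$ to a pair of open subsets of $K_{i-1}$.
\item Apply Proposition \ref{prop_stack} with $\varepsilon=2^{-i}$.
\item Replace the current set $K$ by the union of its images under the $t$-flow for times in $[-1,1]$. After a shift of $t$ in each tube, this is a stage in which all heights have grown by $2$. The volume grows by $2\area K<2\cdot2^{-i}$.
\end{enumerate}
We regard $K_0\subset K_1\subset\cdots$ as an increasing sequence of open submanifolds. When $K_i$ has been constructed, choose a countable base of non-empty open sets for it. By a diagonal enumeration, we arrange that every pair of sets from the union of these bases is eventually treated in step (1).

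Let $M=\bigcup K_i$. This is a Hausdorff, second countable, flat manifold of signature $(5,2)$, and $\vol M\leq\vol K_0+4$. The generators of the two flows define commuting Killing fields on $M$. The first is complete, because the $u$-flow preserves each $K_i$. If $x\in K_i$, then by step (3) its orbit under the $t$-flow of $\cM_{i+r}$ stays in $K_{i+r}$ for all times in $[-r,r]$. So the second field is complete as well, and $G$ acts isometrically on $M$. The action is almost effective, since the two fields are independent at the points of $K_0$ with $q\neq0$. The $u$-flow fixes the points of $K_0$ with $q=0$.

An orbit segment which joins two basic open sets in some $\cM_i$ is mapped into $K_{i+r}$ for large $r$. So it joins them in $M$. Hence, for each basic open set, the union of the orbits of the $t$-flow which meet it is open and dense. By Baire's theorem, the $t$-flow has a dense orbit. In particular, $M$ is connected. \qed

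\begin{remark}
There is no compact flat example. By Goldman and Hirsch \cite{GH}, the affine holonomy of a compact affine manifold with parallel volume preserves no proper affine subspace. A Killing field on a compact flat manifold develops to an affine vector field whose zero set is holonomy-invariant. So it has no zeros unless it vanishes identically.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} S. Adams, G. Stuck,
{\em The isometry group of a compact Lorentz manifold I},
Invent. Math. 129, 1997, 239--261

\bibitem{an} J. An,
{\em Rigid geometric structures, isometric actions, and algebraic quotients},
Geom. Dedicata 157, 2012, 153--185

\bibitem{BG} O. Baues, W. Globke,
{\em Rigidity of compact pseudo-Riemannian homogeneous spaces for solvable Lie groups},
Int. Math. Res. Not. 2018, 3199--3223, arXiv:1507.02575

\bibitem{BGZ} O. Baues, W. Globke, A. Zeghib,
{\em Isometry Lie algebras of indefinite homogeneous spaces of finite volume},
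Proc. London Math. Soc. 119, 2019, 1115--1148, arXiv:1803.10436

\bibitem{chamanara} R. Chamanara,
{\em Affine automorphism groups of surfaces of infinite type},
Contemp. Math. 355, 2004, 123--145

\bibitem{DAG} G. D'Ambra, M. Gromov,
{\em Lectures on transformation groups: geometry and dynamics},
Surv. Differ. Geom. 1, 1991, 19--111

\bibitem{GH} W. Goldman, M.W. Hirsch,
{\em The radiance obstruction and parallel forms on affine manifolds},
Trans. Amer. Math. Soc. 286, 1984, 629--649

\bibitem{johnson} R.W. Johnson,
{\em Presentations of solvmanifolds},
Amer. J. Math. 94, 1972, 82--102

\bibitem{PW} E.M. Patterson, A.G. Walker,
{\em Riemann extensions},
Quart. J. Math. Oxford 3, 1952, 19--28

\bibitem{quiroga} R. Quiroga-Barranco,
{\em Isometric actions of simple Lie groups on pseudoRiemannian manifolds},
Ann. Math. 164, 2006, 941--969

\bibitem{szaro} J. Szaro,
{\em Isotropy of semisimple group actions on manifolds with geometric structure},
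Amer. J. Math. 120, 1998, 129--158

\bibitem{zeghib0} A. Zeghib,
{\em The identity component of the isometry group of a compact Lorentz manifold},
Duke Math. J. 92, 1998, 321--333

\bibitem{zeghib1} A. Zeghib,
{\em On affine actions of Lie groups},
Math. Z. 227, 1998, 245--262

\bibitem{zimmer} R.J. Zimmer,
{\em Ergodic Theory and Semisimple Groups},
Birkh\"auser, 1984

\bibitem{zimmer4} R.J. Zimmer,
{\em On the automorphism group of a compact Lorentz manifold and other geometric manifolds},
Invent. Math. 83, 1986, 411--424

\end{thebibliography}
\end{document}
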